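\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Binf}{\mathbf B_\infty}
\newcommand{\vA}{v_{\rm A}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\breg}{\mathfrak b}
\newcommand{\rpar}{\mathfrak r}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of well-posedness for ideal MHD below the classical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giardi proved that ideal incompressible magnetohydrodynamics on $\R^n$,
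$n\ge2$, has a unique local solution when the initial magnetic field is a
nonzero constant and the initial velocity $v_0$ lies in $H^s$, with
$(n+1)/2<s\le n/2+1$. We give a short proof of the full statement, including
its bounds on the Lagrangian flow. One product inequality, averaged along the
magnetic field, yields a Lipschitz estimate for pairs of smooth solutions.
Existence and propagation of longitudinal regularity follow from this
estimate. Uniqueness follows from Gronwall's lemma for a weighted $L^2$
energy. The argument also bounds the lifespan from below in terms of
$\|v_0\|_{H^s}$ and gives continuous dependence on $v_0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Cauchy problem for ideal incompressible
magnetohydrodynamics on $\R^n$. The velocity $v$, magnetic field $B$ and total
pressure $p$ of a perfectly conducting inviscid fluid satisfy
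\begin{equation}\label{eq:mhd}\tag{MHD}
\begin{cases}
\partial_tv+v\cdot\nabla v-B\cdot\nabla B+\nabla p=0,\\
\partial_tB+v\cdot\nabla B-B\cdot\nabla v=0,\\
\Div v=\Div B=0.
\end{cases}
\end{equation}
The data are always $v(0)=v_0$ and $B(0)=\Binf$, for a fixed constant vector
$\Binf\neq0$. Put $\vA:=|\Binf|$ and $b:=B-\Binf$. A \emph{weak solution} on
$[0,T]$ is a pair of divergence-free fields with
$v,b\in C([0,T];L^2_{\rm loc})$ such that
\begin{align*}
\int_0^T\!\!\int\big(v\cdot\partial_t\varphi+(v^iv^j-B^iB^j)\partial_j\varphi^i\big)\,dx\,dt
+\int v_0\cdot\varphi(0)\,dx&=0,\\
\int_0^T\!\!\int\big(B\cdot\partial_t\psi+(B^iv^j-v^iB^j)\partial_j\psi^i\big)\,dx\,dt
+\int \Binf\cdot\psi(0)\,dx&=0
\end{align*}
for all $\varphi,\psi\in C_c^\infty([0,T)\times\R^n;\R^n)$ with
$\Div\varphi=0$.

Our purpose is to give a short proof of the following theorem of
Giardi~\cite{Giardi}, in the detailed form recalled in \S\ref{ssec:main}.

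\begin{theorem}[existence and uniqueness]
Let $n\ge2$ and $\frac{n+1}2<s\le\frac n2+1$. For every divergence-free
$v_0\in H^s(\R^n)$ there is $T_*>0$ such that \eqref{eq:mhd} has exactly one
weak solution with $v,b\in C([0,T_*];H^s)$. Its pressure can be taken in the
same space.
\end{theorem}

\textbf{Notation.}
From now on $n$ and $s$ are as in this theorem, and $\sigma:=s-1>\frac{n-1}2$.
After a rotation, $\Binf=\vA e_1$, and we split $y=(y_1,y')$. The flow of $v$
is $x=X(t,y)=y+w(t,y)$. Jacobian matrices are written $du$ in the label $y$
and $\nabla u$ in the position $x$, with entries $\partial_ju^i$. We set
\[
\theta_hg(y):=g(y+h\Binf),\qquad \mathcal B:=\vA\partial_{y_1},\qquad
\A^\pm:=\partial_t\pm\mathcal B,\qquad \Box:=\A^+\A^-,\qquad
\lambda:=\vA\xi_1,
\]
so that $\theta_h$ has symbol $e^{ih\lambda}$. Fourier transforms are unitary,
$\jb\xi:=(1+|\xi|^2)^{1/2}$ and $H^\infty:=\bigcap_kH^k$. The Leray projection
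is $\mathbb P$ and the Riesz transforms are $\mathcal R_i$. Matrices carry the
Frobenius norm. Unless we say otherwise, constants in $\lesssim$ depend only
on $n,s,\vA$.

\medskip
\textbf{The classical theory and earlier work.}
The energy method solves \eqref{eq:mhd} locally for $s>\frac n2+1$, where
$H^s$ controls the Lipschitz norm; see Schmidt~\cite{Schmidt} and
Secchi~\cite{Secchi}. A background field splits the solution into two families
of Alfv\'en waves. They travel in opposite directions, and only waves of
different families interact. This structure underlies the small-data global
results of Bardos--Sulem--Sulem~\cite{BSS}, He--Xu--Yu~\cite{HXY} and
Cai--Lei~\cite{CaiLei}, and the recent bilinear estimate of
Jiang--Ren--Zhou~\cite{JRZ}.

Zhang~\cite{Zhang} discovered that the same structure saves half a derivative
in the local theory. That paper rewrites \eqref{eq:mhd} in Lagrangian
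variables as a one-dimensional wave equation forced by a null form, and solves
this system for $s>\frac{n+1}2$ and $2\le n\le4$. Giardi~\cite{Giardi}
obtained the Eulerian theorem in every dimension, with a bi-Lipschitz flow and
with uniqueness in $C_tH^s$. Both papers construct the solution in anisotropic
Bourgain spaces.

\medskip
\textbf{The spaces in the statement.}
The following norms are needed to state the result of \cite{Giardi}. In our
proof they occur only in \S\ref{ssec:adapted}, after the solution has been
constructed. Fix $\breg\in(\frac12,1)$, and put $\varepsilon:=1-\breg$ and
$m:=\min(\jb{\tau+\lambda},\jb{\tau-\lambda})$. For $0\le\rpar\le1$, and with
$\mathcal F$ the spacetime Fourier transform, define
\[
\|g\|_{Y^{\sigma,\rpar}}:=\big\|\jb\xi^\sigma\jb\lambda^\rpar\widehat g\big\|_{L^2_\xi},
\qquad
\|u\|_{H^{\sigma,1+\rpar}_\breg}:=
\big\|\jb\xi^\sigma\jb\lambda^\rpar\jb{\tau+\lambda}\jb{\tau-\lambda}
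m^{-\varepsilon}\mathcal Fu\big\|_{L^2_{\tau,\xi}}.
\]
The longitudinal modulus of the datum is
\[
\omega_{v_0}(T):=\big\|\min(1,T\jb\lambda)\jb\xi^\sigma\widehat{\nabla v_0}\big\|_{L^2}.
\]
It is continuous, decreases to $0$ as $T\downarrow0$, and is at most
$T^\rpar\|\nabla v_0\|_{Y^{\sigma,\rpar}}$.

\medskip
\textbf{Conserved quantities.}
In terms of the Els\"asser fields $z^\pm:=v\pm b$, the renormalised energy
$E:=\frac12\int(|v|^2+|b|^2)$ and the cross helicity
$H_{\rm c}:=\int v\cdot b$ are determined by
\begin{equation}\label{eq:conserved}
E\pm H_{\rm c}=\tfrac12\|z^\pm\|_{L^2}^2.
\end{equation}

\subsection{The main result}\label{ssec:main}
We prove all of \cite[Theorem~1.2]{Giardi}, which we restate as follows.

\begin{theorem}[the full statement]\label{thm:main}
There are $C\ge1$ and $\delta\in(0,1)$, determined by $n,s,\breg,\vA$, with
the following properties. The bound $\|g\|_{Y^{\sigma,1}}\le\delta$ implies
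$\|g\|_{L^\infty}\le\frac12$. For every divergence-free $v_0\in H^s$ there are
$T_*>0$ and a weak solution on $[0,T_*]$ such that:
\begin{enumerate}
\item $v,b,p\in C([0,T_*];H^s)$, and \eqref{eq:mhd} holds in distributions with
\begin{equation}\label{eq:p}
p=\mathcal R_i\mathcal R_j\big(v^iv^j-\Binf^ib^j-b^i\Binf^j-b^ib^j\big).
\end{equation}
\item There is a uniformly bi-Lipschitz flow $X=\id+w$ with $X(0)=\id$,
$\det dX=1$, $\partial_tX=v\circ X$ and $\mathcal BX=B\circ X$. The matrix
$dw$ extends to a spatially exact field $\mathsf U$ on $\R^{1+n}$, and
\[
\|\mathsf U\|_{H^{\sigma,1}_\breg}\le C\|v_0\|_{H^s},\qquad
\sup_{0\le t\le T_*}\|dw(t)\|_{Y^{\sigma,1}}\le\delta.
\]
\item $E$ and $H_{\rm c}$ are constant in time.
\item No other weak solution with the same data has $v,b\in C([0,T_*];H^s)$.
\end{enumerate}
Apart from $n,s,\breg,\vA$, the time $T_*$ depends on the following.
\begin{enumerate}
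\item[(R1)] In general, only on $\|v_0\|_{H^s}$ and the function $\omega_{v_0}$.
\item[(R2)] If $\nabla v_0\in Y^{\sigma,\rpar}$ with $0<\rpar\le1$, only on
$\rpar$ and $\|v_0\|_{H^s}+\|\nabla v_0\|_{Y^{\sigma,\rpar}}$. In this case
also $\|\mathsf U\|_{H^{\sigma,1+\rpar}_\breg}\le C\|\nabla v_0\|_{Y^{\sigma,\rpar}}$.
\end{enumerate}
\end{theorem}

In our proof the modulus $\omega_{v_0}$ is needed only for the bound by
$\delta$ in (2). We therefore obtain the following complement, which is not
contained in \cite{Giardi}. For the Lagrangian system with $2\le n\le4$,
compare \cite[Theorem~1.1]{Zhang}.

\begin{theorem}[uniform lifespan and continuity]\label{thm:extra}
There is $c=c(n,s,\vA)>0$ such that, for $R>0$ and $\|v_0\|_{H^s}\le R$, the
solution exists up to the time $T_0:=(c/R)^2$. Clauses \textup{(1), (3), (4)}
and the first sentence of \textup{(2)} hold on $[0,T_0]$. On this ball of
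data, $v_0\mapsto(v,b,p)$ is continuous from $H^s$ to $C([0,T_0];H^s)$.
\end{theorem}

\subsection{Overview of the proof}
The matrix $U=dw$ solves a wave equation in $(t,y_1)$. By d'Alembert's
formula it is a superposition of translates along $\Binf$ of its datum and its
source.

\medskip
\textbf{One product inequality.}
For $0\le\kappa\le\sigma$ we prove
\begin{equation}\label{eq:slide}
\int_\R\|(\theta_hf)\,g\|_{H^\kappa}^2\,dh\lesssim\|f\|_{H^\sigma}^2\|g\|_{H^\kappa}^2 .
\end{equation}
With $h=2t$, this is the null-form estimate for two free waves. After
Cauchy--Schwarz in $h$, it also says that the free wave
$\frac12\int_{-t}^t\theta_hf\,dh$ is a pointwise multiplier on $H^\kappa$ of
norm $O(t^{1/2})$. This second reading controls $dX$, its inverse, and hence
every coefficient in the problem.

\medskip
\textbf{One estimate for smooth solutions.}
From \eqref{eq:slide} and the flat div--curl identity we show that, among
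smooth solutions, $U$ is a Lipschitz function of $\nabla v_0\in H^\sigma$.
Comparison with the state of rest gives the a priori bound. Comparison with a
translate propagates extra regularity, which rules out early blow-up and also
gives (R2). Comparison within an approximating sequence gives convergence. The
approximations solve \eqref{eq:mhd} exactly, so the equations, the volume
constraint and the conservation laws pass to the limit.

\medskip
\textbf{Uniqueness.}
In the labels, $|\nabla z^\pm|$ is bounded by a travelling profile
$a(\vA t\pm y_1)$ with $a\in L^2(\R)$. We weight the $L^2$ energy of a
difference of solutions by a primitive of $-a^2$. Differentiating the weight
produces a negative term that absorbs the unbounded gradients.

\medskip
\textbf{What is dropped and what is borrowed.}
We do not need the following parts of \cite{Giardi}: the solvability theory
and weak calculus for a rough metric (Lemmas~2.2 and~2.4 there), the
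anisotropic trace and algebra theorems (\S3), the null-form estimate in
Bourgain spaces (\S4.2), the fixed point without volume constraint (\S6), the
recovery of that constraint and of the pressure (\S\S7.1--7.2), and the
interaction functional (\S7.3). The only additional input is the classical
existence theorem for $H^\infty$ data.

The reduction in \S\ref{sec:wave-hodge} is that of \cite{Zhang,Giardi}. From
\cite{Giardi} we also take the comparison with the flat div--curl system, the
induction in Lemma~\ref{lem:comp}, the operator $(1+\A^+)(1+\A^-)$ in
\S\ref{ssec:adapted}, and the idea of proving uniqueness in the labels of the
constructed solution with the pressure estimated in $H^\alpha$,
$\alpha>\frac12$. The case $\kappa=\sigma$ of \eqref{eq:slide} is the
motivating computation in the introduction of \cite{Giardi}. Passing from free
to forced waves by Duhamel's formula follows Klainerman--Machedon~\cite{KM}.
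Deducing regularity from translation invariance is in the spirit of
Ebin--Marsden~\cite{EM}. Our weight is a ghost weight in the sense of
Alinhac~\cite{Alinhac}, a device applied to MHD in \cite{CaiLei}. Building it
from the approaching waves recalls the stability functional of
Bressan--Liu--Yang~\cite{BLY}.

\subsection{What is left open}
We do not treat the endpoint $s=\frac{n+1}2$, where the transverse integral in
the proof of \eqref{eq:slide} diverges. Nor do we treat a variable initial
magnetic field, a question raised in \cite{Zhang,Giardi}. Constancy of the
field gives us both the explicit d'Alembert formula and translation
invariance.

\section{Smooth Ideal MHD as a Wave--Hodge System}\label{sec:wave-hodge}

Let $Z^\pm:=v\pm B=z^\pm\pm\Binf$. Suppose that $v,b\in C_tH^s$ are
divergence-free. Since $H^s\subset H^1\cap L^\infty$, the quadratic terms in
\eqref{eq:mhd} lie in $C_tL^2$. Divergence-free test fields are dense in
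$\mathbb PL^2$. Adding and subtracting the two equations, we see that $(v,B)$
is a weak solution if and only if $z^\pm\in C^1_tL^2$, $z^\pm(0)=v_0$, and
\begin{equation}\label{eq:elsasser}
\partial_tz^\pm=-\mathbb P(Z^\mp\cdot\nabla z^\pm)=-Z^\mp\cdot\nabla z^\pm-\nabla p,
\qquad p=\mathcal R_i\mathcal R_j(z^{+,i}z^{-,j}).
\end{equation}
This $p$ equals \eqref{eq:p}, because $\mathcal R_jb^j=0$ and
$\mathcal R_i\mathcal R_j$ is symmetric in $i,j$. As $H^s$ is an algebra, $p$
lies in $C_tH^s$ and depends continuously on $z^\pm\in C_tH^s$.

We call a solution \emph{smooth} if $z^\pm\in C^\infty_tH^\infty$.

\begin{proposition}[classical theory]\label{prop:classical}
Every divergence-free $v_0\in H^\infty$ generates a smooth solution on an
interval $[0,T^\sharp)$, and $\|z^\pm(t)\|_{L^2}=\|v_0\|_{L^2}$. If
$T^\sharp<\infty$, then $(\nabla z^+,\nabla z^-)$ is unbounded on
$[0,T^\sharp)\times\R^n$.
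\end{proposition}

This is the standard outcome of the energy method; see \cite{Schmidt,Secchi}
for MHD and \cite[Chapter~3]{MB} for the method on the whole space. The
background field does not affect the proof. It contributes only the terms
$\pm\Binf\cdot\nabla z^\pm$, and $\Binf\cdot\nabla$ is skew-symmetric on every
$H^k$ and commutes with $\mathbb P$ and with frequency cutoffs. Thus
$z=(z^+,z^-)$ and its Friedrichs approximations obey the usual inequality
$\frac d{dt}\|z\|_{H^k}^2\le C_k\|\nabla z\|_{L^\infty}\|z\|_{H^k}^2$ for all
integers $k\ge0$. This gives a smooth solution for a time controlled by a
single norm $H^k$ with $k>\frac n2+1$, and keeps that norm bounded as long as
$\nabla z$ is bounded.

Given a smooth solution with flow $X=\id+w$, we write
\begin{equation}\label{eq:objects}
f:=\nabla v_0,\qquad U:=dw,\qquad K:=(\Id+U)^{-1},\qquad
V^\pm:=\A^\pm U,\qquad G:=\Box U=d\,\Box w.
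\end{equation}

\begin{lemma}[wave--Hodge reduction]\label{lem:reduction}
For a smooth solution, $w\in C_t^\infty H^\infty$, $\det dX=1$ and
$(U,\partial_tU)(0)=(0,f)$. Moreover,
\begin{gather}
z^\pm\circ X=\A^\pm w,\qquad (\nabla z^\pm)\circ X=V^\pm K,\label{eq:dictionary}\\
GK=(GK)^\top,\qquad \tr(GK)=\mathcal Q:=\tr(V^+KV^-K).\label{eq:hodge}
\end{gather}
\end{lemma}

\begin{proof}
The field $v$ is divergence-free with bounded derivatives of all orders. Hence
$\det dX=1$ and all derivatives of $w$ are bounded, locally in time.
Composition with $X$ therefore preserves $H^\infty$, and $\partial_tw=v\circ X$
gives the first assertions.

Both $B\circ X$ and $\mathcal BX$ solve the linear equation
$\partial_t\beta=((\nabla v)\circ X)\beta$ with $\beta(0)=\Binf$, so they
coincide. Thus $\A^\pm X=Z^\pm\circ X$, which gives \eqref{eq:dictionary}. By
the chain rule and \eqref{eq:elsasser},
\[
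\Box w=\A^-(z^+\circ X)=(\partial_tz^++Z^-\cdot\nabla z^+)\circ X=-(\nabla p)\circ X.
\]
Hence $GK=-(\nabla^2p)\circ X$ is symmetric. Its trace is $\mathcal Q$, since
the divergence of \eqref{eq:elsasser} reads
$-\Delta p=\tr(\nabla z^+\nabla z^-)$.
\end{proof}

\section{Linear and Null-Form Estimates}\label{sec:linear}

\subsection{Products averaged along the field}

\begin{lemma}[the product inequality]\label{lem:slide}
Inequality \eqref{eq:slide} holds for all $f\in H^\sigma$ and $g\in H^\kappa$,
uniformly in $0\le\kappa\le\sigma$.
\end{lemma}

\begin{proof}
The Fourier transform of $(\theta_hf)g$ is a constant multiple of
$\int e^{ih\vA\eta_1}\widehat f(\eta)\widehat g(\xi-\eta)\,d\eta$. By
Plancherel's theorem in $h$, the left side of \eqref{eq:slide} is a constant
multiple of
\[
\int_{\R^n}\int_\R\Big|\int_{\R^{n-1}}
k(\xi,\eta)\,\jb\eta^\sigma\widehat f(\eta)\,
\jb{\xi-\eta}^\kappa\widehat g(\xi-\eta)\,d\eta'\Big|^2d\eta_1\,d\xi,
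\qquad k:=\frac{\jb\xi^\kappa}{\jb\eta^\sigma\jb{\xi-\eta}^\kappa}.
\]
Since $\jb\xi\le2\max(\jb\eta,\jb{\xi-\eta})$ and $0\le\kappa\le\sigma$,
\[
k\le2^\sigma\min(\jb\eta,\jb{\xi-\eta})^{-\sigma}
\le2^\sigma\big(\jb{\eta'}^{-\sigma}+\jb{\xi'-\eta'}^{-\sigma}\big).
\]
As $2\sigma>n-1$, we get $\int k^2\,d\eta'\lesssim1$. Now apply
Cauchy--Schwarz in $\eta'$ and integrate in $\xi$ and $\eta_1$.
\end{proof}

Let $\M$ be the Banach algebra of functions $A$ for which
\[
\|A\|_\M:=\sup\big\{\|Ag\|_{H^\kappa}:\ 0\le\kappa\le\sigma,\ \|g\|_{H^\kappa}\le1\big\}
\]
is finite. For a matrix we add the norms of the entries. This norm is
submultiplicative by definition, and the case $\kappa=0$ gives
$\|A\|_{L^\infty}\le\|A\|_\M$. If $\|U\|_\M,\|\tilde U\|_\M\le\frac12$, then
$K=(\Id+U)^{-1}$ and $\tilde K=(\Id+\tilde U)^{-1}$ satisfy
\begin{equation}\label{eq:neumann}
\|K-\Id\|_\M\le2\|U\|_\M,\qquad \|K-\tilde K\|_\M\lesssim\|U-\tilde U\|_\M,
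\end{equation}
by the Neumann series and the identity $K-\tilde K=K(\tilde U-U)\tilde K$.

\subsection{Forced waves}
Let $S(t):=\frac12\int_{-t}^t\theta_h\,dh$, the operator with symbol
$\sin(t\lambda)/\lambda$. The solution of $\Box U=G$ with data $(0,f)$ is
given by
\begin{equation}\label{eq:dalembert}
U(t)=S(t)f+\int_0^tS(t-t')G(t')\,dt',\qquad
\A^\pm U(t)=\theta_{\pm t}\Big(f+\int_0^t\theta_{\mp t'}G(t')\,dt'\Big).
\end{equation}
Let $\mathcal W_T$ be the Banach space of these solutions on $[0,T]$ with
$f\in H^\sigma$ and $G\in L^2(0,T;H^\sigma)$, normed by
\begin{equation}\label{eq:norm}
\|U\|_T:=\|f\|_{H^\sigma}+T^{1/2}\|G\|_{L^2(0,T;H^\sigma)}
\ \ge\ \|f\|_{H^\sigma}+\|G\|_{L^1(0,T;H^\sigma)}.
\end{equation}

\begin{proposition}[wave estimates]\label{prop:wave}
For $U,\tilde U\in\mathcal W_T$ the following hold, with constants independent
of $T$.
\begin{enumerate}
\item[(i)] $\|\A^\pm U\|_{C_tH^\sigma}\le\|U\|_T$.
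\item[(ii)] $U\in C([0,T];\M)$ and $\|U\|_{C_t\M}\lesssim T^{1/2}\|U\|_T$.
\item[(iii)] $\|\A^+U\otimes\A^-\tilde U\|_{L^2_tH^\sigma}\lesssim\|U\|_T\|\tilde U\|_T$.
\item[(iv)] There is $a\in L^2(\R)$ such that
$|\A^\pm U(t,y)|\le a(\vA t\pm y_1)$ for every $t$ and almost every $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This follows from \eqref{eq:dalembert}, since translations form a strongly
continuous group of isometries of $H^\sigma$.

(ii) The difference $S(t_1)-S(t_2)$ is an integral of $\theta_h$ over a set of
measure $2|t_1-t_2|$. Cauchy--Schwarz in $h$ and Lemma~\ref{lem:slide} give
\[
\|S(t_1)g-S(t_2)g\|_\M\lesssim|t_1-t_2|^{1/2}\|g\|_{H^\sigma}.
\]
Write the Duhamel term in $U(t)$ as $\int_0^TS(\max(t-t',0))G(t')\,dt'$. We
obtain $\|U(t_1)-U(t_2)\|_\M\lesssim|t_1-t_2|^{1/2}\|U\|_T$, and $U(0)=0$.

(iii) Let $\nu$ be Lebesgue measure on $[0,T]$ plus a unit mass at $0$. Set
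$F(0):=f$ and $F(t'):=\theta_{-t'}G(t')$ for $t'>0$. Then
$\A^+U(t)=\int_{[0,t]}\theta_tF\,d\nu$ and
$\int\|F\|_{H^\sigma}d\nu\le\|U\|_T$. In the same way,
$\A^-\tilde U(t)=\int_{[0,t]}\theta_{-t}\tilde F\,d\nu$ with
$\int\|\tilde F\|_{H^\sigma}d\nu\le\|\tilde U\|_T$. By translation invariance
of the norm,
\[
\|\A^+U(t)\otimes\A^-\tilde U(t)\|_{H^\sigma}
\le\iint_{[0,T]^2}\big\|(\theta_{2t}F(t'))\otimes\tilde F(t'')\big\|_{H^\sigma}\,d\nu(t')\,d\nu(t'').
\]
Take the $L^2$ norm in $t$, and use Minkowski's inequality and
Lemma~\ref{lem:slide}.

(iv) By \eqref{eq:dalembert}, $|\A^\pm U(t)|\le\theta_{\pm t}P_\pm$, where
$P_\pm:=|f|+\int_0^T|\theta_{\mp t'}G(t')|\,dt'$. Sobolev embedding in $y'$
gives $H^\sigma\subset L^2_{y_1}L^\infty_{y'}$, so $P_\pm$ belongs to the
latter space. Take
$a(\rho):=\sum_\pm\|P_\pm(\pm\rho,\cdot)\|_{L^\infty(\R^{n-1})}$.
\end{proof}

\section{The Difference Estimate}\label{sec:difference}

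We use the notation \eqref{eq:objects}, with tildes for a second solution. By
Lemma~\ref{lem:reduction}, every smooth solution on $[0,T]$ has
$U\in\mathcal W_T$.

\begin{proposition}[Lipschitz dependence in the labels]\label{prop:lip}
There is $c=c(n,s,\vA)\in(0,1)$ with the following property. Suppose that
$T^{1/2}R\le c$ and that two smooth solutions on $[0,T]$ satisfy
$\|U\|_T,\|\tilde U\|_T\le3R$. Then $\|U\|_{C_t\M}\le\frac12$ and
\begin{equation}\label{eq:lip}
\|U-\tilde U\|_T\le2\|f-\tilde f\|_{H^\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Put $D:=\|U-\tilde U\|_T$, and let $\|\cdot\|$ be the norm of
$L^2(0,T;H^\sigma)$. By Proposition~\ref{prop:wave}(ii), $U$ and $\tilde U$
have norm $O(c)$ in $C_t\M$, which is at most $\frac12$ for small $c$. Then
\eqref{eq:neumann} gives
\[
\|K-\Id\|_{C_t\M}+\|\tilde K-\Id\|_{C_t\M}\lesssim c,\qquad
\|K-\tilde K\|_{C_t\M}\lesssim T^{1/2}D.
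\]

For a vector field $F\in H^\infty$, Plancherel's theorem gives the div--curl
identity
\[
\|dF\|_{H^\sigma}^2=\|\tr dF\|_{H^\sigma}^2+\tfrac12\|dF-(dF)^\top\|_{H^\sigma}^2.
\]
With $N:=G(\Id-K)$, the equations \eqref{eq:hodge} read
$\tr G=\mathcal Q+\tr N$ and $G-G^\top=N-N^\top$. Taking
$F=\Box(w-\tilde w)$, we find
\[
\|G-\tilde G\|\lesssim\|\mathcal Q-\tilde{\mathcal Q}\|+\|N-\tilde N\|.
\]

Each term of $\mathcal Q$ is an entry of $V^+\otimes V^-$ times two entries of
$K$. Changing one factor at a time and using
Proposition~\ref{prop:wave}(iii), we get
\[
T^{1/2}\|\mathcal Q-\tilde{\mathcal Q}\|\lesssim T^{1/2}\big(RD+R^2T^{1/2}D\big)\lesssim cD.
\]
Next, $N-\tilde N=(G-\tilde G)(\Id-K)-\tilde G(K-\tilde K)$. Since
$T^{1/2}\|G-\tilde G\|\le D$ and $T^{1/2}\|\tilde G\|\le3R$,
\[
T^{1/2}\|N-\tilde N\|\lesssim cD+RT^{1/2}D\lesssim cD.
\]
Hence $D-\|f-\tilde f\|_{H^\sigma}=T^{1/2}\|G-\tilde G\|\lesssim cD$. For
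small $c$ this is \eqref{eq:lip}.
\end{proof}

\begin{corollary}[lifespan of smooth solutions]\label{cor:life}
Let $R>0$ and $T_0:=(c/R)^2$. If $v_0\in H^\infty$ is divergence-free and
$\|v_0\|_{H^s}\le R$, then $T^\sharp>T_0$ and $\|U\|_{T_0}\le2R$.
\end{corollary}

\begin{proof}
Let $0<T<\min(T_0,T^\sharp)$. The function $T\mapsto\|U\|_T$ is continuous
and tends to $\|f\|_{H^\sigma}\le R$ as $T\downarrow0$. Taking the rest state
$(0,\Binf)$ as the second solution in \eqref{eq:lip}, we see that
$\|U\|_T\le3R$ implies $\|U\|_T\le2R$. So the latter bound holds for all such
$T$.

Every spatial translate of the solution is again a smooth solution with
initial field $\Binf$. Its matrix $\tilde U$ is the same translate of $U$.
Apply \eqref{eq:lip} and Proposition~\ref{prop:wave}(i) with the translate by
$he_j$, divide by $|h|$, and let $h\to0$. This gives
\[
\|\partial_jV^\pm(t)\|_{H^\sigma}\le2\|\partial_jf\|_{H^\sigma},\qquad 0\le t\le T,\quad 1\le j\le n.
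\]
Thus $V^\pm$ is bounded in $H^{\sigma+1}=H^s\subset L^\infty$, uniformly in
$T$. Since $\|U\|_{L^\infty}\le\frac12$, \eqref{eq:dictionary} shows that
$\nabla z^\pm$ is bounded uniformly in $T$. Proposition~\ref{prop:classical}
now excludes $T^\sharp\le T_0$, and $\|U\|_{T_0}\le2R$ follows by continuity.
\end{proof}

\section{Rough Data and Return to MHD}\label{sec:return}

\subsection{Composition with the flow}
Let $\mathcal D$ be the set of bounded $C^1$ maps $w:\R^n\to\R^n$ with
$\|dw\|_\M\le\frac12$, with the distance
$\|w-\tilde w\|_{L^\infty}+\|dw-d\tilde w\|_\M$. Each $w\in\mathcal D$ is
$\frac12$-Lipschitz. Hence $X=\id+w$ is a $C^1$ diffeomorphism with
$2$-Lipschitz inverse, and
$\|X^{-1}-\tilde X^{-1}\|_{L^\infty}\le2\|w-\tilde w\|_{L^\infty}$.

\begin{lemma}[composition]\label{lem:comp}
\textup{(i)} For $w\in\mathcal D$ and $0\le\kappa\le1$, we have
$\|u\circ X^{\pm1}\|_{H^\kappa}\lesssim\|u\|_{H^\kappa}$.

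\textup{(ii)} For $0\le\kappa\le\sigma$, the map
$(u,w)\mapsto u\circ X^{-1}$ is continuous from $H^\kappa\times\mathcal D$ to
$H^\kappa$.
\end{lemma}

\begin{proof}
Part (i) follows from a change of variables when $\kappa=0,1$, and then by
interpolation.

For (ii), suppose first that $\kappa<1$ and let $w_k\to w$ in $\mathcal D$. By
(i) and density, it suffices to treat a fixed $u\in C_c^\infty$. The functions
$u\circ X_k^{-1}$ are supported in a fixed ball and converge uniformly to
$u\circ X^{-1}$, hence in $L^2$. They are bounded in $H^1$, so they converge
in $H^\kappa$.

If $\kappa\ge1$, we use $\nabla(u\circ X^{-1})=(du\,K)\circ X^{-1}$. By
\eqref{eq:neumann}, $(u,w)\mapsto du\,K$ is continuous from
$H^\kappa\times\mathcal D$ to $H^{\kappa-1}$. So the claim for $\kappa-1$
implies the claim for $\kappa$.
\end{proof}

\subsection{Eulerian existence}

\begin{proposition}[passage to the limit]\label{prop:limit}
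Let $v_{0,k}\in H^\infty$ be divergence-free, with $\|v_{0,k}\|_{H^s}\le R$
and $v_{0,k}\to v_0$ in $H^s$. Then the smooth solutions $z_k^\pm$ converge in
$C([0,T_0];H^s)$ to a weak solution with datum $v_0$. On $[0,T_0]$ it
satisfies \eqref{eq:dictionary} and clauses \textup{(1), (3)} and the first
sentence of \textup{(2)} in Theorem~\ref{thm:main}. Its flow is $C^1$ in
$(t,y)$, with $w(t)\in\mathcal D$, and $U_k\to U=dw$ in $\mathcal W_{T_0}$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:life} and \eqref{eq:lip}, $U_k$ converges in
$\mathcal W_{T_0}$ to some $U$. Proposition~\ref{prop:wave} and
\eqref{eq:neumann} give $U_k\to U$ and $K_k\to K$ in $C_t\M$, and
$V_k^\pm\to V^\pm$ in $C_tH^\sigma$. We shall use twice the interpolation
inequality
\begin{equation}\label{eq:GN}
\|g\|_{L^\infty}\lesssim\|g\|_{L^2}^{1-n/(2s)}\|\nabla g\|_{H^\sigma}^{n/(2s)}.
\end{equation}

\emph{The flows.} The fields $\partial_tw_k=v_k\circ X_k$ have $L^2$ norm at
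most $R$, and their differentials $\frac12(V_k^++V_k^-)$ converge in
$C_tH^\sigma$. By \eqref{eq:GN} applied to differences, $\partial_tw_k$
converges uniformly, and hence so does $w_k$. The limit $w$ is $C^1$ in
$(t,y)$, with $dw=U$, and $w_k\to w$ in $C([0,T_0];\mathcal D)$.

\emph{The Eulerian fields.} By Lemma~\ref{lem:comp}(ii) and compactness of
$[0,T_0]$,
\[
\nabla z_k^\pm=(V_k^\pm K_k)\circ X_k^{-1}\longrightarrow(V^\pm K)\circ X^{-1}
\quad\text{in }C_tH^\sigma.
\]
Since $\|z_k^\pm\|_{L^2}\le R$, \eqref{eq:GN} shows that $z_k^\pm$ converges
uniformly. Therefore
$\partial_tz_k^\pm=-\mathbb P(Z_k^\mp\cdot\nabla z_k^\pm)$ converges in
$C_tL^2$, and so does $z_k^\pm$. Altogether, $z_k^\pm$ converges in
$C_tH^s\cap C^1_tL^2$.

These convergences carry \eqref{eq:elsasser}, \eqref{eq:dictionary},
$\det dX=1$ and the conservation of $\|z^\pm\|_{L^2}$ to the limit. Clause (3)
follows from \eqref{eq:conserved}.
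\end{proof}

The proposition applies to every divergence-free $v_0$ with
$\|v_0\|_{H^s}\le R$: take
$\widehat{v_{0,k}}:=\mathbf 1_{|\xi|\le k}\widehat{v_0}$.

\subsection{The wave-adapted bounds and the two regimes}\label{ssec:adapted}
We keep the notation \eqref{eq:objects} for the solution just constructed. In
this subsection constants may also depend on $\breg$, but not on $\rpar$.

\begin{proof}[Proof of the bounds in \textup{(2)} and of \textup{(R1), (R2)}]
\emph{Step 1: longitudinal regularity.}
Use \eqref{eq:lip} on $[0,T_0]$ to compare each smooth approximation with the
rest state and with its translate by $h\Binf$. Let $k\to\infty$. By
\eqref{eq:norm} and $T_0^{-1/2}=R/c$,
\[
\|G\|_{L^2_tH^\sigma}\lesssim R\|f\|_{H^\sigma},\qquad
\|\theta_hG-G\|_{L^2_tH^\sigma}\lesssim R\|\theta_hf-f\|_{H^\sigma}\quad(h\in\R).
\]
For $0<\rpar<1$, square the second bound and integrate it against
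$|h|^{-1-2\rpar}dh$. We have
$\int|e^{ih\lambda}-1|^2|h|^{-1-2\rpar}dh=c_\rpar|\lambda|^{2\rpar}$ with
$0<c_\rpar<\infty$, and $c_\rpar$ cancels from the two sides. For $\rpar=1$,
divide by $|h|$ instead, let $h\to0$ and use Fatou's lemma. Adding the first
bound, we obtain
\begin{equation}\label{eq:G}
\|G\|_{L^2(0,T_0;Y^{\sigma,\rpar})}\lesssim R\|f\|_{Y^{\sigma,\rpar}},\qquad0\le\rpar\le1.
\end{equation}

\emph{Step 2: the fixed-time bound.}
The function $\jb{\xi'}^{-\sigma}\jb\lambda^{-1}$ is square integrable, so
$\|g\|_{L^\infty}\le C_0\|g\|_{Y^{\sigma,1}}$ for some $C_0\geq1$. Put
$\delta:=1/(2C_0)$. Let $T\le\min(1,T_0)$. For $0\le t\le T$ we have
$\jb\lambda|\sin(t\lambda)/\lambda|\le2\min(1,T\jb\lambda)$. Hence
\eqref{eq:dalembert} and \eqref{eq:G} give a constant $C_1$ with
\begin{equation}\label{eq:fixed}
\sup_{0\le t\le T}\|U(t)\|_{Y^{\sigma,1}}\le2\omega_{v_0}(T)+C_1T^{1/2}R^2.
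\end{equation}

\emph{Step 3: the extension.}
Let $G_*:=\mathbf 1_{[0,T]}G$, and define $U_*$ for all $t\in\R$ by
\eqref{eq:dalembert} with source $G_*$. Fix $\chi\in C_c^\infty(-2,2)$ equal
to $1$ on $[-1,1]$, and set $\mathsf U:=\chi(t)U_*$. Then $\mathsf U=dw$ on
$[0,T]$. The rows of $f$ and of $G=\lim d\,\Box w_k$ are curl-free. So are
those of $\mathsf U$, which is therefore spatially exact.

The symbol of $(1+\A^+)(1+\A^-)=\Box+2\partial_t+1$ has modulus
$\jb{\tau+\lambda}\jb{\tau-\lambda}$, and
\[
(\Box+2\partial_t+1)\mathsf U=G_*+(\chi''+2\chi'+\chi)U_*+2(\chi'+\chi)\partial_tU_*.
\]
For the last two terms we use $m^{-\varepsilon}\le1$. By \eqref{eq:dalembert},
their norm in $L^2_tY^{\sigma,\rpar}$ is
$\lesssim\|f\|_{Y^{\sigma,\rpar}}+T^{1/2}\|G_*\|_{L^2_tY^{\sigma,\rpar}}$.
For the first term, note that a function $g\in L^2(\R)$ supported in $[0,T]$
has $|\widehat g|^2\le T\|g\|_{L^2}^2$. Splitting at $m=1/T$ and using
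$2\varepsilon<1$, we find for every $\lambda$
\[
\int m^{-2\varepsilon}|\widehat g(\tau)|^2d\tau
\le\Big(T^{2\varepsilon}+2T\int_{|\tau|\le1/T}|\tau|^{-2\varepsilon}d\tau\Big)\|g\|_{L^2}^2
\lesssim T^{2\varepsilon}\|g\|_{L^2}^2.
\]
Apply this to $G_*$ at each spatial frequency. With \eqref{eq:G} and
$T^{1/2}\le T^\varepsilon$, we conclude that
\begin{equation}\label{eq:adapted}
\|\mathsf U\|_{H^{\sigma,1+\rpar}_\breg}\lesssim(1+T^\varepsilon R)\|\nabla v_0\|_{Y^{\sigma,\rpar}},
\qquad0\le\rpar\le1.
\end{equation}

\emph{Step 4: the choice of $T_*$.}
In regime (R1), take $R:=1+\|v_0\|_{H^s}$, and let $T_*$ be the largest
$T\le\min(1,T_0)$ such that
\[
T^\varepsilon R\le1,\qquad 2\omega_{v_0}(T)+C_1T^{1/2}R^2\le\delta.
\]
In regime (R2), take $R:=1+\|v_0\|_{H^s}+\|\nabla v_0\|_{Y^{\sigma,\rpar}}$,
and replace $\omega_{v_0}(T)$ here by its upper bound $T^\rpar R$. In both
cases $T_*$ is positive and has the stated dependence. The bounds in (2) are
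\eqref{eq:fixed} and the case $\rpar=0$ of \eqref{eq:adapted}. The bound in
(R2) is \eqref{eq:adapted}.
\end{proof}

\subsection{Eulerian uniqueness}\label{ssec:unique}

\begin{proposition}[uniqueness in $C_tH^s$]\label{prop:unique}
Let $z^\pm$ be the solution of Proposition~\ref{prop:limit}, and let
$T\le T_0$. Every weak solution $\tilde z^\pm\in C([0,T];H^s)$ with the same
data equals $z^\pm$ on $[0,T]$.
\end{proposition}

\begin{proof}
Constants may now depend on both solutions. By \eqref{eq:elsasser}, the
differences $\zeta^\pm:=\tilde z^\pm-z^\pm$ and $q:=\tilde p-p$ satisfy
\begin{equation}\label{eq:diff}
(\partial_t+\tilde Z^\mp\cdot\nabla)\zeta^\pm+\zeta^\mp\cdot\nabla z^\pm+\nabla q=0,
\qquad
q=\mathcal R_i\mathcal R_j\big(\zeta^{+,i}\tilde z^{-,j}+\zeta^{-,i}z^{+,j}\big).
\end{equation}
Let $[0,t_0]$ be the largest interval on which $\zeta^\pm=0$, and suppose that
$t_0<T$. By continuity, $\|\zeta^\pm\|_{L^\infty}\le\vA/2$ on some
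$[t_0,t_1]$ with $t_1>t_0$. We work on this interval.

\emph{Step 1: travelling envelopes.}
Define $C^1$ functions $\phi_\pm$ by $\phi_\pm(t,X(t,y)):=\vA t\pm y_1$. Take
$a$ from Proposition~\ref{prop:wave}(iv), and put $a_\pm:=a(\phi_\pm)$. Since
$X^{-1}$ is $2$-Lipschitz, \eqref{eq:dictionary} and the chain rule give
\begin{equation}\label{eq:phase}
|\nabla\phi_\pm|\le2,\qquad(\partial_t+Z^\pm\cdot\nabla)\phi_\pm=2\vA,\qquad
|\nabla z^\pm|\le2a_\pm.
\end{equation}
Fix $\alpha$ with $\frac12<\alpha<s-\frac n2\le1$. By $\det dX=1$, the trace
theorem and Lemma~\ref{lem:comp}(i),
\begin{equation}\label{eq:trace}
\|a_\pm g\|_{L^2}\le\|a\|_{L^2(\R)}\|g\circ X\|_{L^\infty_{y_1}L^2_{y'}}
\lesssim\|g\circ X\|_{H^\alpha}\lesssim\|g\|_{H^\alpha}.
\end{equation}

\emph{Step 2: the pressure.}
If $\Div\zeta=0$, then
$\xi\cdot\widehat\zeta(\xi-\eta)=\eta\cdot\widehat\zeta(\xi-\eta)$. The Fourier
transform of $\mathcal R_i\mathcal R_j(\zeta^ig^j)$ is therefore bounded by
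\[
\int\min\Big(1,\frac{|\eta|}{|\xi|}\Big)|\widehat\zeta(\xi-\eta)||\widehat g(\eta)|\,d\eta
\le\jb\xi^{-\alpha}\int|\widehat\zeta(\xi-\eta)|\,\jb\eta^\alpha|\widehat g(\eta)|\,d\eta.
\]
As $s-\alpha>\frac n2$, we have
$\|\jb\eta^\alpha\widehat g\|_{L^1}\lesssim\|g\|_{H^s}$. Young's convolution
inequality and \eqref{eq:trace} give
\begin{equation}\label{eq:q}
\|a_\pm q\|_{L^2}\lesssim\|q\|_{H^\alpha}\lesssim\|\zeta^+\|_{L^2}+\|\zeta^-\|_{L^2}.
\end{equation}

\emph{Step 3: the weighted energy.}
Let $\Theta(\rho):=1+\int_\rho^\infty a^2$. This function is bounded and at
least $1$. Put
\[
\mathcal E:=\sum_\pm\int\Theta(\phi_\mp)|\zeta^\pm|^2dx,\qquad
\Phi:=\Big(\sum_\pm\|a_\mp\zeta^\pm\|_{L^2}^2\Big)^{1/2}.
\]
By \eqref{eq:trace}, $\Phi$ is bounded in time. Multiply \eqref{eq:diff} by
$2\Theta(\phi_\mp)\zeta^\pm$ and integrate by parts. Using
$\tilde Z^\mp=Z^\mp+\zeta^\mp$ and \eqref{eq:phase}, we get
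\begin{multline*}
\mathcal E(t)=-\sum_\pm\int_{t_0}^t\!\int\Big[
\big(2\vA+\zeta^\mp\cdot\nabla\phi_\mp\big)a_\mp^2|\zeta^\pm|^2\\
+2\Theta(\phi_\mp)\,\zeta^\pm\cdot(\zeta^\mp\cdot\nabla z^\pm)
+2a_\mp^2\,q\,\zeta^\pm\cdot\nabla\phi_\mp\Big]dx\,dt'.
\end{multline*}
To justify this identity, first replace $a$ by $\min(a,L)$ in the weight. The
weight is then Lipschitz, and the computation is valid because
$\zeta^\pm\in C^1_tL^2\cap C_tH^s$ and $q\in C_tH^s$. Then let $L\to\infty$,
using \eqref{eq:trace} and dominated convergence.

Integrate the three terms in the bracket in $x$ and sum over the signs. The
first is at least $\vA\Phi^2$, since $|\zeta^\mp\cdot\nabla\phi_\mp|\le\vA$.
The second is $O(\mathcal E^{1/2}\Phi)$, since
$|\zeta^\mp\cdot\nabla z^\pm|\le2a_\pm|\zeta^\mp|$. The third is
$O(\mathcal E^{1/2}\Phi)$ by \eqref{eq:q}. Hence, for some constant $C_2$,
\[
\mathcal E(t)\le\int_{t_0}^t\big(C_2\mathcal E^{1/2}\Phi-\vA\Phi^2\big)dt'
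\le\frac{C_2^2}{4\vA}\int_{t_0}^t\mathcal E\,dt'.
\]
Gronwall's lemma gives $\mathcal E=0$ on $[t_0,t_1]$, which contradicts the
choice of $t_0$.
\end{proof}

This proves clause (4) and completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Only continuity remains. Let $v_{0,k}\to v_0$ within the ball of radius $R$.
By Propositions~\ref{prop:limit} and~\ref{prop:unique}, we may replace
$v_{0,k}$ by a smooth datum in the same ball, changing both the datum and the
solution by at most $1/k$ in $H^s$ and $C_tH^s$ respectively. By the same two
propositions, these smooth solutions converge to the solution with datum
$v_0$.
\end{proof}

\section{Table of Symbols}

\begin{center}\small
\begin{tabular}{lll}
\hline
\emph{symbol}&\emph{meaning}&\emph{defined in}\\ \hline
$\sigma,\ \varepsilon,\ \lambda$&$s-1$, \ $1-\breg$, \ $\vA\xi_1$&\S1\\
$\theta_h,\ \A^\pm,\ \Box$&translation by $h\Binf$, \ $\partial_t\pm\mathcal B$, \ $\A^+\A^-$&\S1\\
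$z^\pm,\ Z^\pm$&$v\pm b$, \ $v\pm B$&\S\S1--2\\
$f,\ U,\ K,\ V^\pm,\ G$&$\nabla v_0$, \ $dw$, \ $(dX)^{-1}$, \ $\A^\pm U$, \ $\Box U$&\eqref{eq:objects}\\
$\M$&pointwise multipliers on $H^\kappa$, $0\le\kappa\le\sigma$&\S\ref{sec:linear}\\
$\mathcal W_T,\ \|\cdot\|_T$&forced waves and their norm&\eqref{eq:norm}\\
$T_0$&the uniform lifespan $(c/R)^2$&Corollary~\ref{cor:life}\\
$\mathcal D$&displacements with $\|dw\|_\M\le\frac12$&\S\ref{sec:return}\\
$a_\pm,\ \phi_\pm,\ \Theta$&envelopes, phases and energy weight&\S\ref{ssec:unique}\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Alinhac} S.~Alinhac, \emph{The null condition for quasilinear wave
equations in two space dimensions I}, Invent. Math. \textbf{145} (2001),
597--618.

\bibitem{BSS} C.~Bardos, C.~Sulem and P.-L.~Sulem, \emph{Longtime dynamics of a
conductive fluid in the presence of a strong magnetic field}, Trans. Amer.
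Math. Soc. \textbf{305} (1988), 175--191.

\bibitem{BLY} A.~Bressan, T.-P.~Liu and T.~Yang, \emph{$L^1$ stability
estimates for $n\times n$ conservation laws}, Arch. Ration. Mech. Anal.
\textbf{149} (1999), 1--22.

\bibitem{CaiLei} Y.~Cai and Z.~Lei, \emph{Global well-posedness of the
incompressible magnetohydrodynamics}, Arch. Ration. Mech. Anal. \textbf{228}
(2018), 969--993.

\bibitem{EM} D.~G.~Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the
motion of an incompressible fluid}, Ann. of Math. (2) \textbf{92} (1970),
102--163.

\bibitem{Giardi} M.~Giardi, \emph{Ideal MHD below the classical well-posedness
threshold}, arXiv:2609.01093 (2026).

\bibitem{HXY} L.-B.~He, L.~Xu and P.~Yu, \emph{On global dynamics of three
dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves}, Ann.
PDE \textbf{4} (2018), Paper No.~5.

\bibitem{JRZ} F.~Jiang, X.~Ren and Y.~Zhou, \emph{On global-in-time solutions
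of incompressible MHD equations with small Alfv\'en numbers}, arXiv:2604.23735
(2026).

\bibitem{KM} S.~Klainerman and M.~Machedon, \emph{Space-time estimates for null
forms and the local existence theorem}, Comm. Pure Appl. Math. \textbf{46}
(1993), 1221--1268.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible
Flow}, Cambridge University Press, 2002.

\bibitem{Schmidt} P.~G.~Schmidt, \emph{On a magnetohydrodynamic problem of
Euler type}, J. Differential Equations \textbf{74} (1988), 318--335.

\bibitem{Secchi} P.~Secchi, \emph{On the equations of ideal incompressible
magneto-hydrodynamics}, Rend. Sem. Mat. Univ. Padova \textbf{90} (1993),
103--119.

\bibitem{Zhang} H.~Zhang, \emph{Low regularity solutions for the Cauchy problem
of the ideal incompressible magnetohydrodynamics equations}, arXiv:2407.20531.

\end{thebibliography}

\end{document}
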